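\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\rank}{\operatorname{rk}}

\begin{document}

\title[Optimal constants for Lorentzian matrices]{Valuations and optimal constants for bounded ratios of Lorentzian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no universal constant bounds the normalized bounded ratios of Lorentzian matrices. This answers a question of Huang--Huh--Soskin--Wang. For matrices of size $n$, the optimal constant lies between multiples of $\sqrt{\log n}$ and of $\log n$. For matrices with unit diagonal and entries at most $M$, it is of order exactly $M$, uniformly in the size. For matrices of bounded rank, it is bounded independently of the size. The upper bounds come from a formula that expresses the logarithms of the entries as an integral, which we turn into an average of valuations. The lower bounds come from explicit ratios built from Reed--Solomon codes.
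\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textit{Lorentzian matrix} is a real symmetric matrix with nonnegative entries and at most one positive eigenvalue. Matrices of mixed volumes are Lorentzian by the Alexandrov--Fenchel inequality, and so are intersection matrices of nef divisors on a projective surface, by the Hodge index theorem. They form the quadratic case of the Lorentzian polynomials of Br\"and\'en--Huh \cite{BH}. Their entries satisfy multiplicative inequalities, such as
$$ p_{11}p_{22} \leq p_{12}^2 \qquad \text{and} \qquad p_{12}p_{33} \leq 2\,p_{13}p_{23}. $$
These inequalities are invariant under simultaneous rescaling of rows and columns. It is therefore enough to consider the set $\Lo_n$ of $n \times n$ Lorentzian matrices with positive entries and unit diagonal. A family of real exponents $\alpha=(\alpha_{ij})_{i<j}$ is called a \textit{bounded ratio} if $p^{\alpha} := \prod_{i<j} p_{ij}^{\alpha_{ij}}$ is bounded above on $\Lo_n$. It is \textit{normalized} if $\sum_{i<j}\alpha_{ij}=-1$. Before rescaling, this means that the diagonal entries have total exponent one, as in the second inequality above.

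Bounded ratios were studied for minors of totally positive matrices by Fallat--Gekhtman--Johnson \cite{FGJ}. Gekhtman--Greenberg--Soskin \cite{GGS} proved that in a full rank cluster algebra of finite type, every bounded ratio of cluster variables is bounded by $1$. The Lorentzian theory is due to Huang--Huh--Soskin--Wang \cite{HHSW}, who identified the bounded ratios on $\Lo_n$ with the dual of the cut cone (\cite[Theorem B]{HHSW}). We refer to \cite{BK,BRS} for extensions to Lorentzian polynomials. It was conjectured in \cite[Conjecture 1.9]{HHSW} that every normalized bounded ratio is at most $2$, and this was proved there for $n \leq 5$. Counterexamples were then found by Baldi--Kummer \cite{BK} and, in rank three, by Zhou \cite{Zhou}. In a footnote to their conjecture, the authors of \cite{HHSW} ask whether \textit{some} constant, independent of $n$, bounds all normalized bounded ratios. Our first result gives a negative answer.

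\begin{thm*}[cf. Theorem~\ref{thmlower}]
Let $K \geq 14$ be an integer and $n=2^{20K^2+1}$. There exist an explicit normalized bounded ratio $\alpha$ and an explicit matrix $p \in \Lo_n$, with entries at most $2K$ and rank at most $2^{5K}+1$, such that $p^{\alpha} \geq K/14$.
\end{thm*}

Our second result replaces the conjecture by an inequality valid in all sizes.

\begin{thm*}[cf. Theorem~\ref{thmupper}]
For every normalized bounded ratio $\alpha$ and every $p \in \Lo_n$,
$$ p^{\alpha} \leq 1300 \, \min \Big\{ \log n, \ \rank p, \ \max_{i,j} p_{ij} \Big\}. $$
\end{thm*}

Let $c(n)$ be the supremum of $p^{\alpha}$ over $p \in \Lo_n$ and all normalized bounded ratios $\alpha$. Let $c_{\mathrm{rk}}(r)$ (resp. $c_{\mathrm{ent}}(M)$) be the same supremum taken over all sizes, with $p$ of rank at most $r$ (resp. with entries at most $M$).

\begin{cor*}[cf. Corollary~\ref{corgrowth}]
For integers $n,r \geq 2$ and real $M \geq 1$,
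$$ \tfrac{\sqrt{\log n}}{100} \leq c(n) \leq 1300 \log n, \qquad \tfrac{\log r}{100} \leq c_{\mathrm{rk}}(r) \leq 1300\, r, \qquad \tfrac{M}{30} \leq c_{\mathrm{ent}}(M) \leq 1300\, M . $$
\end{cor*}

Thus $c_{\mathrm{ent}}(M)$ is determined up to a constant factor, and $\log c(n)$ has order $\log\log n$. We do not determine the exact orders of $c(n)$ and $c_{\mathrm{rk}}(r)$.

Our approach bears some resemblance to Casbi's work \cite{Casbi} on Newton--Okounkov bodies of unipotent coordinate rings. There, each function is first replaced by its leading exponent, and this valuation turns every seed into a simplicial cone. An exact identity, a cluster analogue of Nakada's hook formula, is then recovered by integrating an exponential weight over these cones. Our argument has two loosely analogous steps for Lorentzian matrices; no theorem of \cite{Casbi} is needed. The first step leads to the cut cone, as in \cite{HHSW} and, for general semialgebraic sets, in \cite{BK}. The second step is what controls the constants. We write $\log p_{ij}$ as an integral against the weight $e^{\langle v,v\rangle/2}$ on Minkowski space, and we convert this integral into an average of valuations. The conversion has a cost, given by an integral which diverges logarithmically. Three ways of removing the divergence give the three upper bounds, and the lower bound shows that it cannot be avoided.

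Several ingredients have classical origins. The integral formula is a smoothed form of the Crofton formula for hyperbolic distance (see \cite{Rob}), and it gives back the fact that $\log\cosh d$ is a kernel of negative type \cite{FH}. Truncating Gaussian variables at height of order $\sqrt{\log n}$ is a standard device for Grothendieck-type inequalities \cite{CW,AMMN}. The use of hypercontractivity on small sets goes back to Kahn--Kalai--Linial \cite{KKL}, and it was applied to $\ell_1$-embeddings by Khot--Vishnoi \cite{KV}. The idea of replacing the cube by a code in such arguments appears in \cite{BGHMRS}.

Section~\ref{secval} contains reminders on Lorentzian matrices and introduces the valuations. The integral formula is established in Section~\ref{secint}, and the upper bounds are deduced from it in Section~\ref{secupper}. In Section~\ref{seclower} we construct ratios with large constants. Section~\ref{secgrowth} combines the two results and discusses what remains open.

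\section{Lorentzian matrices and their valuations}\label{secval}

This section fixes the notation and explains how an average of valuations yields a bound on all normalized ratios at once.

\subsection{Reminders on hyperbolic space}

We equip $V=\R\times\R^N$ with the form $\langle (a,g),(a',g')\rangle = aa'-g\cdot g'$ and we set $\Hy^N := \{x=(a,g) \mid \langle x,x\rangle=1,\ a>0\}$. One has $\langle x,x'\rangle=\cosh d(x,x')\geq 1$ on $\Hy^N$, where $d$ is the hyperbolic distance. The linear isometries of $V$ preserving $\Hy^N$ act transitively on it and preserve Lebesgue measure.

A symmetric matrix with one positive and at most $N$ negative eigenvalues is a Gram matrix of vectors of $V$. Hence the elements of $\Lo_n$ of rank at most $N+1$ are exactly the matrices $p_{ij}=\langle x_i,x_j\rangle$ with $x_1,\ldots,x_n\in\Hy^N$.

Every $x\in\Hy^N$ can be written $x=(1-|u|^2)^{-1/2}(1,u)$ for a unique $u\in\R^N$ with $|u|<1$, called its \textit{Klein coordinate}. In these coordinates,
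\begin{equation}\label{eqklein}
\langle x,x'\rangle=\frac{1-u\cdot u'}{\sqrt{(1-|u|^2)(1-|u'|^2)}}.
\end{equation}

\begin{lem}\label{lemcenter}
If the entries of $p\in\Lo_n$ are at most $M$, then the $x_i$ can be chosen so that their Klein coordinates satisfy $|u_i|^2\leq 1-1/M$.
\end{lem}

\begin{proof}
Let $y$ maximize $\langle y,y\rangle$ on the convex hull of the $x_i$. Then $1\leq\langle y,y\rangle\leq M$. Differentiating along the segment from $y$ to $x_i$ gives $\langle y,x_i\rangle\leq\langle y,y\rangle$. Apply an isometry sending $y/\sqrt{\langle y,y\rangle}$ to $(1,0)$. We get $(1-|u_i|^2)^{-1/2}\leq\sqrt{\langle y,y\rangle}\leq\sqrt M$.
\end{proof}

\subsection{The valuations $\Psi_S$}

Let $n\geq2$ and $[n]:=\{1,\ldots,n\}$. We identify $\R^{\binom n2}$ with the space of symmetric functions on $[n]^2$ vanishing on the diagonal, and we write $\alpha\cdot D:=\sum_{i<j}\alpha_{ij}D_{ij}$. Thus $\log p^{\alpha}=\alpha\cdot\log p$. Let $\one$ be the function equal to $1$ off the diagonal. We set $\deg\alpha:=-\alpha\cdot\one$, so that $\alpha$ is normalized if and only if $\deg\alpha=1$.

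For $S\subset[n]$, the \textit{cut} $\delta_S$ takes the value $1$ on the pairs having exactly one element in $S$, and $0$ elsewhere. Place the $x_i$ with $i\in S$ at one point of $\Hy^1$, and the others at a second point. This gives a matrix $p^S(q)\in\Lo_n$ with entries $q^{\delta_S(i,j)}$, for every $q\geq1$. The leading exponent of $p^\alpha$ along this family, as $q\to\infty$, is
$$ \Psi_S(\alpha):=\alpha\cdot\delta_S . $$

\begin{deftn}
We call $\alpha$ \textit{admissible} if $\Psi_S(\alpha)\leq0$ for every $S\subset[n]$.
\end{deftn}

Since $p^S(q)^{\alpha}=q^{\Psi_S(\alpha)}$, every bounded ratio is admissible. The converse is \cite[Theorem B]{HHSW}; it will also follow from Theorem~\ref{thmupper}.

\begin{lem}\label{lemcoeff}
If $\alpha$ is admissible, then $|\alpha_{ij}|\leq\deg\alpha$ for all $i<j$. In particular $\deg\alpha>0$ unless $\alpha=0$.
\end{lem}

\begin{proof}
Put each $k\neq j$ in $S$ independently with probability $1/2$. Then put $j$ either always on the same side as $i$, or always on the other side. Every pair other than $\{i,j\}$ is separated with probability $1/2$. Hence the expectation of $\Psi_S(\alpha)$ is $\frac12(-\deg\alpha\mp\alpha_{ij})$, and both numbers are nonpositive.
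\end{proof}

\subsection{Averages of valuations}

\begin{lem}\label{lemmix}
Let $(\Omega,\nu)$ be a measure space and let $\psi_1,\ldots,\psi_n:\Omega\to[0,1]$ be measurable. Assume that
$$ D_{ij}:=\int(\psi_i-\psi_j)^2\,d\nu<\infty \qquad\text{and}\qquad B_i:=\int\psi_i(1-\psi_i)\,d\nu\leq B $$
for all $i,j$, with $B<\infty$. Then $\alpha\cdot D\leq2B\deg\alpha$ for every admissible $\alpha$.
\end{lem}

\begin{proof}
Fix a point of $\Omega$ and put each $i$ in $S$ independently with probability $\psi_i$. For $i\neq j$,
$$ \E\,\delta_S(i,j)=\psi_i+\psi_j-2\psi_i\psi_j=(\psi_i-\psi_j)^2+\psi_i(1-\psi_i)+\psi_j(1-\psi_j). $$
Integrating the inequality $\E\,\Psi_S(\alpha)\leq0$ over $\Omega$ gives $\sum_{i<j}\alpha_{ij}(D_{ij}+B_i+B_j)\leq0$. Adding $\sum_i(B-B_i)\Psi_{\{i\}}(\alpha)\leq0$, we obtain $\sum_{i<j}\alpha_{ij}(D_{ij}+2B)\leq0$.
\end{proof}

We call $B_i$ the \textit{cost} of $\psi_i$.

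\begin{ex}
A matrix of rank at most two in $\Lo_n$ has the form $p_{ij}=(a_i+a_j)/(2\sqrt{a_ia_j})$ with $a_i>0$. Take $\Omega=\R_{>0}$, $d\nu=dy/(2y)$ and $\psi_i(y)=e^{-a_iy}$. Frullani's integral gives $D_{ij}=\log p_{ij}$ and $B_i=\frac12\log2$. Hence normalized bounded ratios are at most $2$ in rank two. This is optimal: for $(a_1,a_2,a_3)=(q^{-1},q,1)$, the ratio $p_{12}/(p_{13}p_{23})$ tends to $2$ as $q\to\infty$.
\end{ex}

\section{An integral formula}\label{secint}

We now look for a representation of $\log p$, as in the previous example, in arbitrary rank.

\subsection{The measure $\mu$}

Let $\Phi$ be the standard normal distribution function and $\bPhi:=1-\Phi$. Let $\gamma$ be the standard Gaussian measure on $\R^N$; we write $\E_g$ for integration against $\gamma$. For $v=(a,g)\in V$ and $x\in\Hy^N$ we set
$$ d\mu(v):=\sqrt{\pi/2}\;e^{a^2/2}\,da\,d\gamma(g), \qquad \phi_x(v):=\Phi(\langle v,x\rangle). $$
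The density of $\mu$ is a constant multiple of $e^{\langle v,v\rangle/2}$, so $\mu$ is invariant under isometries. In an integral over $V$ whose integrand is defined in invariant terms, we may therefore assume that one chosen point $x$ is $(1,0)$. Then $\langle v,x\rangle=a$.

Let $u$ be the Klein coordinate of $x$ and let $\zeta$ be a standard normal variable. Then
\begin{equation}\label{eqprob}
\phi_x(a,g)=\mathbb{P}_{\zeta}\Big(g\cdot u+\sqrt{1-|u|^2}\,\zeta\leq a\Big).
\end{equation}
If $g$ has law $\gamma$ and is independent of $\zeta$, the variable on the left of the inequality is standard normal. Consequently
\begin{equation}\label{eqmean}
\E_g\,\phi_x(a,g)=\Phi(a)\qquad\text{for all } x\in\Hy^N .
\end{equation}

For $0\leq\varepsilon<1$ and $|z|<1$, we put
$$ G_\varepsilon(z):=\frac12\int_0^z\frac{ds}{\sqrt{(1-s)\big(1-s+\varepsilon(1+s)\big)}}. $$

\begin{prop}\label{propint}
Let $x,x'\in\Hy^N$ have Klein coordinates $u,u'$. Then
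$$ \int_V(\phi_x-\phi_{x'})^2e^{-\varepsilon a^2/2}\,d\mu=G_\varepsilon(|u|^2)+G_\varepsilon(|u'|^2)-2G_\varepsilon(u\cdot u'). $$
In particular,
\begin{equation}\label{eqmain}
\log\langle x,x'\rangle=\int_V(\phi_x-\phi_{x'})^2\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{eqprob} to $x$ and $x'$ with two independent copies of $\zeta$. We get $\E_g[\phi_x\phi_{x'}]=\mathbb{P}(Z\leq a,\,Z'\leq a)$, where $(Z,Z')$ is a Gaussian pair with standard marginals and correlation $z=u\cdot u'$. This includes the case $x=x'$, where $z=|u|^2$.

By Plackett's identity \cite{Pla}, the derivative of this probability with respect to $z$ is the density of $(Z,Z')$ at $(a,a)$. Thus
$$ \E_g[\phi_x\phi_{x'}]=\Phi(a)^2+R(a,z), \qquad R(a,z):=\int_0^z\frac{e^{-a^2/(1+s)}}{2\pi\sqrt{1-s^2}}\,ds . $$
It follows that $\E_g(\phi_x-\phi_{x'})^2=R(a,|u|^2)+R(a,|u'|^2)-2R(a,u\cdot u')$. For $|s|<1$ one has
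$$ \int_{\R}e^{-a^2/(1+s)}\,e^{(1-\varepsilon)a^2/2}\,da=\sqrt{2\pi}\,\sqrt{\frac{1+s}{1-s+\varepsilon(1+s)}} . $$
By Fubini's theorem, the integral of $R(a,z)$ against $\sqrt{\pi/2}\,e^{(1-\varepsilon)a^2/2}da$ is $G_\varepsilon(z)$. This proves the first formula. The second follows from $G_0(z)=-\frac12\log(1-z)$ and \eqref{eqklein}.
\end{proof}

\subsection{The cost}

We will use the standard estimate
\begin{equation}\label{eqtail}
\sqrt{2\pi}\;\bPhi(a)\,e^{a^2/2}\leq\min\big(\sqrt{\pi/2},\,1/a\big)\qquad(a>0).
\end{equation}
The left hand side is equivalent to $1/a$ at infinity. Hence the cost of $\phi_x$ diverges logarithmically, and Lemma~\ref{lemmix} does not apply directly to \eqref{eqmain}. The next lemma bounds the cost after damping.

\begin{lem}\label{lemcost}
Let $T\geq1$ and let $h$ be a measurable function with $0\leq h(a)\leq\min\big(1,e^{(1-a^2/T^2)/2}\big)$ on $\R$. Then
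$$ \sqrt{\pi/2}\int_{\R}\bPhi(|a|)\,h(a)\,e^{a^2/2}\,da\leq\tfrac12\log(86\,T^2). $$
\end{lem}

\begin{proof}
By \eqref{eqtail}, the left hand side is at most
$$ \int_0^T\min\big(\sqrt{\pi/2},1/a\big)\,da+\sqrt e\int_1^\infty e^{-s^2/2}\,\frac{ds}{s}. $$
The first term equals $1+\log(T\sqrt{\pi/2})$. The second is at most $\sqrt e\int_1^\infty se^{-s^2/2}ds=1$. Finally $e^4\pi/2<86$.
\end{proof}

\section{Upper bounds}\label{secupper}

The goal of this section is the following statement.

\begin{thm}\label{thm:dummy}\label{thmupper}
Let $\alpha$ be admissible with $\deg\alpha=1$, and let $p\in\Lo_n$. Then
\begin{enumerate}
\item $p^\alpha\leq344\,e\log n$,
\item $p^\alpha\leq86\rank p$,
\item $p^\alpha\leq172\,e^2\max_{i,j}p_{ij}$.
\end{enumerate}
In particular $p^\alpha\leq1300\min\{\log n,\rank p,\max_{i,j}p_{ij}\}$, and every admissible ratio is bounded.
\end{thm}

The last assertion follows from (1) and Lemma~\ref{lemcoeff}. Throughout the proof we write $p_{ij}=\langle x_i,x_j\rangle$, $\xi_i:=\langle v,x_i\rangle$ and $\phi_i:=\phi_{x_i}$.

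\subsection{Dependence on the size}

Here we truncate the functions $\phi_i$ and control the error.

\begin{proof}[Proof of Theorem~\ref{thmupper}(1)]
Let $T^2:=4\log n$. Define $\psi_i$ to be $\phi_i$ if $|\xi_i|\leq T$, to be $1$ if $\xi_i>T$, and to be $0$ if $\xi_i<-T$. Then $\psi_i(1-\psi_i)\leq\bPhi(|\xi_i|)$, and this function vanishes when $|\xi_i|>T$. Moving $x_i$ to $(1,0)$ and using Lemma~\ref{lemcost}, we see that the cost of $\psi_i$ with respect to $\mu$ is at most $\frac12\log(86T^2)$.

Set $e_i:=\phi_i-\psi_i$. Then $|e_i|=\bPhi(|\xi_i|)$ if $|\xi_i|>T$, and $e_i=0$ otherwise. By \eqref{eqtail},
$$ \int e_i^2\,d\mu=\sqrt{2\pi}\int_T^\infty\bPhi(a)^2e^{a^2/2}\,da\leq\int_T^\infty\frac{e^{-a^2/2}}{\sqrt{2\pi}\,a^2}\,da\leq\eta:=\frac{e^{-T^2/2}}{\sqrt{2\pi}\,T^3}. $$
Keep $x_i=(1,0)$ and fix $a$. By \eqref{eqmean}, the function $\phi_j$ takes values in $[0,1]$ and has mean $\Phi(a)=\phi_i$ with respect to $g$. Hence $\E_g|\phi_i-\phi_j|\leq2\bPhi(|a|)$, and so
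$$ \int|e_i|\,|\phi_i-\phi_j|\,d\mu\leq2\int e_i^2\,d\mu\leq2\eta . $$
Put $D_{ij}:=\int(\psi_i-\psi_j)^2d\mu$. Expanding $\psi_i-\psi_j=(\phi_i-\phi_j)-(e_i-e_j)$ and using \eqref{eqmain}, we get
$$ |D_{ij}-\log p_{ij}|\leq8\eta+4\eta=12\eta . $$
Lemmas~\ref{lemmix} and~\ref{lemcoeff} now give
$$ \alpha\cdot\log p\leq\log(86T^2)+12\eta\binom n2 . $$
Since $e^{-T^2/2}=n^{-2}$ and $T^3>4$, the last term is less than $1$.
\end{proof}

\subsection{Dependence on the rank}

Here we keep \eqref{eqmain} exact. We rescale the functions $\phi_i$ on the part of $V$ where they are uniformly close to $0$ or to $1$.

\begin{proof}[Proof of Theorem~\ref{thmupper}(2)]
Let $r:=\rank p$. If $r=1$ then $p^\alpha=1$, so we assume $r\geq2$ and take $N=r-1$. On the set $\{\langle v,v\rangle\leq0\}$ we put $\nu:=\mu$ and $\psi_i:=\phi_i$.

If $\langle v,v\rangle=\rho^2$ with $\rho>0$, then one of $\pm v/\rho$ lies in $\Hy^N$. Thus all the $\xi_i$ have the same sign and satisfy $|\xi_i|\geq\rho$. On this set we put
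$$ d\nu:=\bPhi(\rho)^2\,d\mu, \qquad \psi_i:=\bPhi(|\xi_i|)/\bPhi(\rho)\in[0,1]. $$
On both sets $(\psi_i-\psi_j)^2d\nu=(\phi_i-\phi_j)^2d\mu$. Hence $D_{ij}=\log p_{ij}$ by \eqref{eqmain}. Since $\bPhi(\rho)\leq e^{-\rho^2/2}\leq e^{-\rho^2/(2r)}$, on both sets we also have
$$ \psi_i(1-\psi_i)\,d\nu\leq\bPhi(|\xi_i|)\min\big(1,e^{-\langle v,v\rangle/(2r)}\big)\,d\mu . $$
Move $x_i$ to $(1,0)$. One has
$$ \E_g\,e^{-\langle v,v\rangle/(2r)}=e^{-a^2/(2r)}(1-1/r)^{-(r-1)/2}\leq e^{(1-a^2/r)/2}. $$
Lemma~\ref{lemcost} with $T^2=r$ bounds the cost of $\psi_i$ by $\frac12\log(86r)$, and we conclude by Lemma~\ref{lemmix}.
\end{proof}

\subsection{Dependence on the entries}

Here we damp the measure $\mu$, and we represent the missing part of $\log p$ by trigonometric functions.

\begin{proof}[Proof of Theorem~\ref{thmupper}(3)]
Let $M:=\max p_{ij}$ and $\tau:=1-1/M$. By Lemma~\ref{lemcenter} we may assume $|u_i|^2\leq\tau$ for all $i$. Put $\varepsilon:=1/(M+1)$ and $b:=\varepsilon/(1-\varepsilon)=1/M$. With $y=1-z>0$ one has
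$$ 2\sqrt{1-\varepsilon}\;G_\varepsilon'(z)=\frac1{\sqrt{y(y+2b)}}=\frac1\pi\int_0^\pi\frac{d\vartheta}{y+b(1-\cos\vartheta)}=\int_0^\infty e^{-sy}\omega(s)\,ds, $$
where $\omega(s):=\frac1\pi\int_0^\pi e^{-bs(1-\cos\vartheta)}d\vartheta$. Note that $0\leq1-\omega(s)\leq bs$. As $2G_0'(z)=\int_0^\infty e^{-sy}ds$, we obtain
\begin{equation}\label{eqsplit}
G_0(z)=\sqrt{1-\varepsilon}\;G_\varepsilon(z)+\frac12\int_0^\infty(e^{sz}-1)\,e^{-s}\,(1-\omega(s))\,\frac{ds}{s}.
\end{equation}
We apply Lemma~\ref{lemmix} to the disjoint union of two measure spaces.

The first one is $V$, with the measure $\sqrt{1-\varepsilon}\,e^{-\varepsilon a^2/2}d\mu$ and the functions $\psi_i:=\phi_i$. By \eqref{eqmean}, $\E_g[\phi_i(1-\phi_i)]\leq\bPhi(|a|)$. Lemma~\ref{lemcost} with $T^2=M+1$ then bounds the cost on this space by $\frac12\log(86(M+1))$.

The second one is the set of triples $(s,g,\vartheta)\in\R_{>0}\times\R^N\times[0,2\pi]$, with
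$$ d\nu:=4\,e^{-s(1-\tau)}(1-\omega(s))\,\frac{ds}{s}\,d\gamma(g)\,\frac{d\vartheta}{2\pi}, \qquad \psi_i:=\frac12+\frac12\,e^{s(|u_i|^2-\tau)/2}\cos\big(\sqrt s\,g\cdot u_i+\vartheta\big). $$
These functions take values in $[0,1]$. The total mass of $\nu$ is at most $4b/(1-\tau)=4$, so the cost on this space is at most $1$. For fixed $s$, the average of $(2\psi_i-1)(2\psi_j-1)$ over $(g,\vartheta)$ equals $\frac12e^{-s\tau}e^{s\,u_i\cdot u_j}$. Therefore
$$ \int(\psi_i-\psi_j)^2d\nu=\frac12\int_0^\infty\big(e^{s|u_i|^2}+e^{s|u_j|^2}-2e^{s\,u_i\cdot u_j}\big)\,e^{-s}(1-\omega(s))\,\frac{ds}{s}. $$

By Proposition~\ref{propint} and \eqref{eqsplit}, the contributions of the two spaces to $D_{ij}$ add up to
$$ G_0(|u_i|^2)+G_0(|u_j|^2)-2G_0(u_i\cdot u_j)=\log p_{ij}. $$
Lemma~\ref{lemmix} gives $p^\alpha\leq86\,e^2(M+1)\leq172\,e^2M$.
\end{proof}

\section{Ratios with large constants}\label{seclower}

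In this section we prove that the divergence met in Section~\ref{secint} is a real obstruction.

\begin{thm}\label{thmlower}
Let $K\geq14$ be an integer and $n=2^{20K^2+1}$. There exist a normalized bounded ratio $\alpha$ with rational exponents and a matrix $p\in\Lo_n$, with entries at most $2K$ and rank at most $2^{5K}+1$, such that $p^\alpha\geq K/14$.
\end{thm}

The matrix will consist of many copies of one point of $\Hy^N$, together with well distributed points on a sphere around it. We fix $K$ and we set
$$ N:=2^{5K},\qquad \tau:=1-1/K,\qquad L:=\log K=-\log(1-\tau),\qquad \Gamma:=2K^39^K . $$
Since $(32/9)^K\geq2K^4$ for $K\geq14$, we have
\begin{equation}\label{eqgamma}
\Gamma/N\leq1/K .
\end{equation}

\subsection{The matrix}

Let $\mathbb F$ be the field with $N$ elements and let $\ell:\mathbb F\to\mathbb F_2$ be a nonzero $\mathbb F_2$-linear form. Let $W$ be the set of polynomials of degree less than $4K$ over $\mathbb F$, with the uniform probability measure. Its cardinality is $m:=N^{4K}=2^{20K^2}$. For $z\in\mathbb F$ and $A\subset\mathbb F$, we define functions on $W$ by
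$$ \sigma_z(w):=(-1)^{\ell(w(z))},\qquad \chi_A:=\prod_{z\in A}\sigma_z . $$
By Lagrange interpolation, any $4K$ of the $\sigma_z$ are independent uniform signs; this is Joffe's construction \cite{Joffe}. Let $\mathcal A$ be the set of subsets $A\subset\mathbb F$ with $1\leq|A|\leq K$. The functions $\chi_A$, $A\in\mathcal A$, are orthonormal and have mean zero.

Let $O$ be another set with $m$ elements. We index rows and columns by $O\sqcup W$, so that $n=2m$. We take the points of $\Hy^N$ with Klein coordinates
$$ u_o:=0\quad(o\in O),\qquad u_w:=\sqrt{\tau/N}\;\big(\sigma_z(w)\big)_{z\in\mathbb F}\quad(w\in W). $$
Put $t(w,w'):=\frac1N\sum_z\sigma_z(w)\sigma_z(w')\in[-1,1]$. By \eqref{eqklein}, the corresponding matrix $p\in\Lo_n$ is
\begin{equation}\label{eqentries}
p_{oo'}=1,\qquad p_{ow}=\sqrt K,\qquad p_{ww'}=K\big(1-\tau\,t(w,w')\big).
\end{equation}
Its entries are at most $2K$ and its rank is at most $N+1$.

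\subsection{The ratio}

In what follows, $o,o'\in O$ and $w,w'\in W$ are independent and uniformly distributed. We define four linear forms in $D\in\R^{\binom n2}$:
\begin{align*}
\mathsf V_O(D)&:=\tfrac12\,\E\,D(o,o'), & \mathsf H(D)&:=\E\,D(o,w)-\mathsf V_O(D)-\mathsf V_W(D),\\
\mathsf V_W(D)&:=\tfrac12\,\E\,D(w,w'), & \mathsf F(D)&:=-\tfrac12\sum_{A\in\mathcal A}\E\big[\chi_A(w)\chi_A(w')D(w,w')\big].
\end{align*}
Let $\alpha^0$ be the rational vector determined by
$$ \alpha^0\cdot D=\mathsf F(D)-\mathsf V_O(D)-\frac1K\,\mathsf V_W(D)-\Gamma\,\mathsf H(D). $$

\begin{prop}\label{propadm}
The vector $\alpha^0$ is admissible.
\end{prop}

\begin{proof}
Let $S\subset O\sqcup W$. Denote by $\beta$ and $\theta$ its densities in $O$ and in $W$, and by $f$ the indicator function of $S\cap W$. Replacing $S$ by its complement does not change $\delta_S$, so we may assume $\theta\leq1/2$. Put $\kappa:=\theta(1-\theta)$. One has
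$$ \mathsf V_O(\delta_S)=\beta(1-\beta),\quad \mathsf V_W(\delta_S)=\kappa,\quad \mathsf H(\delta_S)=(\theta-\beta)^2,\quad \mathsf F(\delta_S)=\sum_{A\in\mathcal A}\big(\E[f\chi_A]\big)^2 . $$
For the last equality we used $\delta_S(w,w')=f(w)+f(w')-2f(w)f(w')$ and $\E\chi_A=0$. Writing $F:=\mathsf F(\delta_S)$, we have to prove that
\begin{equation}\label{eqcut}
F\leq\beta(1-\beta)+\frac\kappa K+\Gamma(\theta-\beta)^2 .
\end{equation}

Let $P:=\sum_{A\in\mathcal A}\E[f\chi_A]\,\chi_A$, so that $F=\E[P^2]=\E[fP]$. Bonami's lemma (\cite{Bon}, see also \cite[Section 9.1]{OD}) states that a real multilinear polynomial $Q$ of degree at most $K$ in independent uniform signs satisfies $\E[Q^4]\leq9^K(\E[Q^2])^2$. Both sides only involve joint laws of at most $4K$ signs, so the lemma applies to $P$. H\"older's inequality gives $F\leq\theta^{3/4}\,3^{K/2}F^{1/2}$. As $\theta\leq2\kappa$, we deduce
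$$ F\leq3^K(2\kappa)^{3/2}. $$

\textbf{First case: $\kappa\leq1/(8K^29^K)$.} The last inequality gives $F\leq\kappa/K$, which implies \eqref{eqcut}.

\textbf{Second case: $\kappa>1/(8K^29^K)$.} By Bessel's inequality $F\leq\kappa$. Moreover
$$ \kappa-\beta(1-\beta)\leq|\theta-\beta|\leq\frac\kappa K+\frac{K}{4\kappa}(\theta-\beta)^2 . $$
Since $K/(4\kappa)<\Gamma$, we obtain \eqref{eqcut} again.
\end{proof}

\subsection{The value of the ratio}

\begin{lem}\label{lemdeg}
One has $2\deg\alpha^0\leq1+3/K$.
\end{lem}

\begin{proof}
Recall that $\one$ vanishes on the diagonal. Hence
$$ \mathsf V_O(\one)=\mathsf V_W(\one)=\tfrac12(1-1/m),\qquad \mathsf H(\one)=1/m,\qquad \mathsf F(\one)=|\mathcal A|/(2m)\geq0 . $$
Thus $2\deg\alpha^0\leq1+1/K+2\Gamma/m$. We conclude by \eqref{eqgamma}, as $m\geq N$.
\end{proof}

\begin{lem}\label{lemvalue}
One has $2\,\alpha^0\cdot\log p\geq L-e^{-1}-3L/K$.
\end{lem}

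\begin{proof}
By \eqref{eqentries}, $\log p_{ww'}=L-J(w,w')$ for all $w,w'\in W$, where
$$ J:=-\log(1-\tau t)=\sum_{k\geq1}\frac{\tau^k}{k}\,t^k . $$
Let $z_1,\ldots,z_k$ be independent uniform elements of $\mathbb F$, and let $B_k$ be the set of elements occurring an odd number of times among them. Then $t(w,w')^k=\E_{B_k}[\chi_{B_k}(w)\chi_{B_k}(w')]$. Consequently, for every $A\subset\mathbb F$,
\begin{equation}\label{eqpos}
\E\big[\chi_A(w)\chi_A(w')\,t(w,w')^k\big]=\E_{B_k}\Big[\big(\E[\chi_A\chi_{B_k}]\big)^2\Big]\geq0 .
\end{equation}

Take $A=\emptyset$. We find $\E t=0$ and $\E t^2=1/N$. Since $|t|\leq1$, it follows that $0\leq\E t^k\leq1/N$ for all $k\geq1$, whence $0\leq\E J\leq L/N$. As $\log p_{ow}=L/2$, this gives
$$ \mathsf V_O(\log p)=0,\qquad \mathsf V_W(\log p)=\tfrac12(L-\E J)\leq\frac L2,\qquad \mathsf H(\log p)=\tfrac12\,\E J\leq\frac L{2N}. $$

Now sum \eqref{eqpos} over $A\in\mathcal A$. For $k\leq K$, the set $B_k$ belongs to $\mathcal A$ unless it is empty, so the sum is at least $\mathbb P(B_k\neq\emptyset)$. Given $z_1,\ldots,z_{k-1}$, at most one value of $z_k$ makes $B_k$ empty. Thus the sum is at least $1-1/N$. For $k>K$ it is nonnegative. Since $\E\chi_A=0$, we get
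$$ 2\,\mathsf F(\log p)=\sum_{A\in\mathcal A}\E\big[\chi_A(w)\chi_A(w')J(w,w')\big]\geq\Big(1-\frac1N\Big)\sum_{k\leq K}\frac{\tau^k}k . $$
One has $\sum_{k>K}\tau^k/k\leq\tau^{K+1}/(K(1-\tau))\leq e^{-1}$. Hence $2\,\mathsf F(\log p)\geq L-e^{-1}-L/N$. Altogether,
$$ 2\,\alpha^0\cdot\log p\geq L-e^{-1}-\frac LN-\frac LK-\frac{\Gamma L}N , $$
and the result follows from \eqref{eqgamma} and $N\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlower}]
One has $L/K\leq1/e$ and $L\geq\log14>4/e$. Hence the lower bound in Lemma~\ref{lemvalue} is positive, and $\alpha^0\neq0$. By Proposition~\ref{propadm} and Lemma~\ref{lemcoeff}, $\deg\alpha^0>0$. The vector $\alpha:=\alpha^0/\deg\alpha^0$ is rational, normalized and admissible. It is a bounded ratio by Theorem~\ref{thmupper}. Lemmas~\ref{lemdeg} and~\ref{lemvalue} give
$$ \alpha\cdot\log p\geq\frac{L-e^{-1}-3L/K}{1+3/K}\geq L-e^{-1}-\frac{6L}K\geq\log K-\frac7e . $$
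Since $e^{7/e}<14$, this proves that $p^\alpha\geq K/14$.
\end{proof}

\section{Towards the exact order of growth}\label{secgrowth}

We now return to the constants $c(n)$, $c_{\mathrm{rk}}(r)$ and $c_{\mathrm{ent}}(M)$ of the introduction.

\begin{cor}\label{corgrowth}
For integers $n,r\geq2$ and real $M\geq1$,
$$ \tfrac{\sqrt{\log n}}{100} \leq c(n) \leq 1300 \log n, \qquad \tfrac{\log r}{100} \leq c_{\mathrm{rk}}(r) \leq 1300\, r, \qquad \tfrac{M}{30} \leq c_{\mathrm{ent}}(M) \leq 1300\, M . $$
\end{cor}

\begin{proof}
Bounded ratios are admissible, so the upper bounds follow from Theorem~\ref{thmupper}.

All three constants are at least $1$, as one sees from the all-ones matrix and the ratio $1/p_{12}$. They are also nondecreasing. For $c(n)$, this is seen by extending $\alpha$ by zeros and repeating one of the points $x_i$. For each constant, let $K\geq0$ be respectively
$$ \Big\lfloor\sqrt{(\log_2n-1)/20}\Big\rfloor,\qquad \big\lfloor\tfrac15\log_2(r-1)\big\rfloor,\qquad \lfloor M/2\rfloor . $$
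By Theorem~\ref{thmlower}, that constant is at least $\max(1,K/14)\geq(K+1)/15$.

For $n\geq4$ one has $(K+1)^2>(\log_2n)/40$, which gives the first lower bound. For $r\geq3$ one has $K+1>\frac15\log_2(r-1)\geq\frac3{20}\log r$, which gives the second. For smaller $n$ and $r$ these two bounds are less than $1$. The third follows from $K+1>M/2$.
\end{proof}

The hyperbolic distance $d$ embeds isometrically in $L^1$ by the Crofton formula \cite{Rob}, and it differs from $\log\cosh d$ by at most $\log2$. Nevertheless the following holds.

\begin{cor}
For every $C\geq0$, there exist distinct points $x_1,\ldots,x_n$ in some $\Hy^N$ such that the numbers $\log\cosh d(x_i,x_j)+C$, $i\neq j$, are not the pairwise distances of $n$ points of an $L^1$ space.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmlower} with $K>14e^C$. After a small perturbation, the points are distinct and still satisfy $p^\alpha>e^C$. This means that $\alpha\cdot(\log p+C\one)>0$. On the other hand, the distance function of $n$ points of $L^1$ is a nonnegative combination of cuts (see \cite[Chapter 4]{DL}), and $\alpha$ is nonpositive on such combinations.
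\end{proof}

\begin{rk}
Corollary~\ref{corgrowth} gives
$$ \tfrac12\log\log n-O(1)\leq\log c(n)\leq\log\log n+O(1), $$
and we do not know the correct coefficient. The square root in our lower bound has a simple source. The construction needs a dimension $N$ exponential in $K$, because of \eqref{eqgamma}, and then $N^{4K}$ points to ensure $4K$-wise independence. The gap between $\log r$ and $r$ for $c_{\mathrm{rk}}(r)$ is also left open.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AMMN} N. Alon, K. Makarychev, Y. Makarychev and A. Naor, \textit{Quadratic forms on graphs}, Invent. Math. 163 (2006).

\bibitem{BK} L. Baldi and M. Kummer, \textit{A note on bounded ratios}, arXiv:2609.03934.

\bibitem{BGHMRS} B. Barak, P. Gopalan, J. H{\aa}stad, R. Meka, P. Raghavendra and D. Steurer, \textit{Making the long code shorter}, SIAM J. Comput. 44 (2015).

\bibitem{BRS} A. Bathija, P. Rohatgi and D. Soskin, \textit{Bounded ratios for Lorentzian polynomials}, arXiv:2609.05341.

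\bibitem{Bon} A. Bonami, \textit{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970).

\bibitem{BH} P. Br\"and\'en and J. Huh, \textit{Lorentzian polynomials}, Ann. of Math. 192 (2020).

\bibitem{Casbi} E. Casbi, \textit{Newton--Okounkov bodies for categories of modules over quiver Hecke algebras}, arXiv preprint (2019).

\bibitem{CW} M. Charikar and A. Wirth, \textit{Maximizing quadratic programs: extending Grothendieck's inequality}, Proc. 45th IEEE FOCS (2004).

\bibitem{DL} M. Deza and M. Laurent, \textit{Geometry of cuts and metrics}, Springer (1997).

\bibitem{FGJ} S. Fallat, M. Gekhtman and C. Johnson, \textit{Multiplicative principal-minor inequalities for totally nonnegative matrices}, Adv. Appl. Math. 30 (2003).

\bibitem{FH} J. Faraut and K. Harzallah, \textit{Distances hilbertiennes invariantes sur un espace homog\`ene}, Ann. Inst. Fourier 24 (1974).

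\bibitem{GGS} M. Gekhtman, Z. Greenberg and D. Soskin, \textit{Multiplicative inequalities in cluster algebras of finite type}, Algebr. Comb. 9 (2026), arXiv:2409.06642.

\bibitem{HHSW} D. Huang, J. Huh, D. Soskin and B. Wang, \textit{Bounded ratios for Lorentzian matrices}, arXiv:2510.25030.

\bibitem{Joffe} A. Joffe, \textit{On a set of almost deterministic $k$-independent random variables}, Ann. Probab. 2 (1974).

\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, \textit{The influence of variables on Boolean functions}, Proc. 29th IEEE FOCS (1988).

\bibitem{KV} S. Khot and N. Vishnoi, \textit{The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$}, J. ACM 62 (2015).

\bibitem{OD} R. O'Donnell, \textit{Analysis of Boolean functions}, Cambridge University Press (2014).

\bibitem{Pla} R. L. Plackett, \textit{A reduction formula for normal multivariate integrals}, Biometrika 41 (1954).

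\bibitem{Rob} G. Robertson, \textit{Crofton formulae and geodesic distance in hyperbolic spaces}, J. Lie Theory 8 (1998).

\bibitem{Zhou} Q. Zhou, \textit{A rank-three counterexample to the uniform bound conjecture for bounded ratios of Lorentzian matrices}, preprint (August 2026), as cited in \cite{HHSW}.

\end{thebibliography}

\end{document}
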